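\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\J}{\mathcal{J}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\sub}[1]{\triangle_{#1}}
\newcommand{\lh}{\hat{\ell}}
\newcommand{\kids}{\sum_{a\in A_j}\sum_{k\in\C_{j,a}}}

\title{Laminar Regret Decomposition for Sequential\\
Decision Processes without Induction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Large extensive-form games are commonly solved by running a separate regret
minimizer at every decision point. The laminar regret decomposition of Farina,
Kroer, and Sandholm justifies this approach for general convex decision sets and
convex local losses. We prove their regret bound without induction over the
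tree. We take the reach-weighted sum of the laminar losses twice, at the
comparator and at the strategy played, and subtract. The same calculation gives
their exact recurrence for subtree regret. The identity that it produces is
known, and the cancellation is familiar from Markov decision processes. Our
contribution is a complete proof in which this single cancellation replaces all
of the recursive reasoning.
\end{abstract}

\section{Introduction}

\emph{Counterfactual regret minimization (CFR)} \citep{Zinkevich07} reduces
learning in an extensive-form game to many small learning problems, one for each
decision point. Its variants lie behind major advances in computer poker
\citep{Bowling15,Brown18}. \citet{FKS19a} extended the reduction from simplexes
and linear losses to convex sets and convex losses. Their \emph{laminar regret
decomposition} has two parts. Their Theorem~1 is an exact recurrence for the
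regret in a subtree. Their Theorem~2, deduced from it by induction, bounds the
overall regret by a reach-weighted sum of local regrets.

Several other derivations have appeared since. For linear losses, one can build
the strategy space inductively from products and convex hulls \citep{FKS19b} or
from scaled extensions \citep{FLFS19}. \citet[Lemma~E.1]{Bai22} instead pass
from the strategy played to the comparator one layer at a time. The closest
work, and the simplest proof we know that handles nonlinear losses, is by
\citet[Lemma~5.1 and Appendix~E]{Liu23}. They fix a comparator, unroll a
recurrence over subtrees into an exact identity, and bound it term by term. For
linear losses this identity is now regarded as standard
\citep[Fact~2]{Sullins26}.

In this paper we obtain the identity directly, by summing the definition of the
laminar loss. The proof of the regret bound then needs no induction, no subtree
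regrets, no hybrid strategies, and no continuation values for the comparator. We
prove both theorems in their original generality and keep their original
numbers. No outside result is used.

The idea of letting values cancel between parents and children is not ours. It
underlies potential-based reward shaping \citep{Ng99} and the performance
difference lemma of \citet{Kakade02}. \citet{EvenDar09} used a version of that
lemma to localize regret in Markov decision processes (MDPs), and
\citet[Lemma~2]{Tian20} use the same kind of cancellation on game trees to
evaluate policy changes.

\section{Regret Minimization}

We use the online model of \citet{Zinkevich03}. In round $t$ a learner picks
$x^t\in X$ and then observes a loss $\ell^t:X\to\mathbb{R}$. Its \emph{regret}
after $T$ rounds is
\[
  R^T := \sum_{t=1}^T \ell^t(x^t)-\min_{x\in X}\sum_{t=1}^T\ell^t(x).
\]
We call $x$ the \emph{comparator}. All statements below hold for arbitrary
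sequences of decisions and losses, so we regard both as fixed. If an extremum is
not attained, $\min$ and $\max$ are to be read as $\inf$ and $\sup$. The proofs
do not use attainment.

\section{Sequential Decision Making}

A \emph{sequential decision process} is a finite tree of decision points $\J$
with root $r$. Point $j$ has a finite action set $A_j$ and a nonempty compact
convex set $X_j$ of probability distributions on $A_j$. The possibly empty set
$\C_{j,a}$ lists the points that can come immediately after action $a$ at $j$.
Every point other than $r$ lies in exactly one set $\C_{j,a}$, and $r$ lies in
none. We write $\sub{j}$ for the subtree consisting of $j$ and its descendants.

A \emph{strategy} is an element $x=(x_j)_{j\in\J}$ of $X:=\prod_{j\in\J}X_j$.
The \emph{reach} of a point is the product of the action probabilities on the
path to it:
\begin{equation}\label{eq:reach}
  \pi_r(x)=1,\qquad \pi_k(x)=\pi_j(x)\,x_{j,a}\quad\text{for }k\in\C_{j,a}.
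\end{equation}
In particular, $0\le\pi_j(x)\le1$.

\section{Regret in Sequential Decision Making}

As in \citet{FKS19a}, the losses are \emph{separable}:
\[
  \ell^t(x)=\sum_{j\in\J}\pi_j(x)\,\ell^t_j(x_j),
\]
with each $\ell^t_j:X_j\to\mathbb{R}$ convex. Such functions are bounded below,
so all extrema in this paper are finite. The \emph{value} of $x$ at $j$ is
\[
  V^t_j(x):=\ell^t_j(x_j)+\kids x_{j,a}V^t_k(x),
\]
and $V^t_j:=V^t_j(x^t)$ is the value of the strategy played. The \emph{subtree
regret}, which is needed only for Theorem~\ref{thm:rec}, is
\[
  R^T_{\sub{j}}:=\sum_{t=1}^T V^t_j-\min_{x\in X}\sum_{t=1}^T V^t_j(x).
\]

\section{Laminar Regret Decomposition}

The learner at point $j$ is given the \emph{laminar loss}
\begin{equation}\label{eq:laminar}
  \lh^t_j(z):=\ell^t_j(z)+\kids z_aV^t_k,\qquad z\in X_j.
\end{equation}
This function is convex, and $\lh^t_j(x^t_j)=V^t_j$ by the definition of value.
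The learner's regret against $z$ and its \emph{laminar regret} are
\[
  \rho_j(z):=\sum_{t=1}^T\bigl(\lh^t_j(x^t_j)-\lh^t_j(z)\bigr),
  \qquad
  \hat R^T_j:=\max_{z\in X_j}\rho_j(z).
\]
Both theorems come from the following calculation.

\begin{lemma}\label{lem:id}
We have $V^t_r=\ell^t(x^t)$ for every $t$, and
\begin{equation}\label{eq:id}
  R^T=\max_{x\in X}\sum_{j\in\J}\pi_j(x)\,\rho_j(x_j).
\end{equation}
\end{lemma}

\begin{proof}
For every $x\in X$,
\begin{align}
  \sum_{j\in\J}\pi_j(x)\,\lh^t_j(x^t_j)
    &=V^t_r+\sum_{k\ne r}\pi_k(x)V^t_k,\label{eq:played}\\
  \sum_{j\in\J}\pi_j(x)\,\lh^t_j(x_j)
    &=\ell^t(x)+\sum_{k\ne r}\pi_k(x)V^t_k.\label{eq:comp}
\end{align}
The first line uses $\lh^t_j(x^t_j)=V^t_j$. For the second, substitute
\eqref{eq:laminar}: each $V^t_k$ with $k\ne r$ occurs once, with coefficient
$\pi_j(x)x_{j,a}=\pi_k(x)$. At $x=x^t$ the left sides coincide, so
$V^t_r=\ell^t(x^t)$. Now subtract \eqref{eq:comp} from \eqref{eq:played}, sum
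over $t$, and maximize over $x$.
\end{proof}

Grouping the terms of \eqref{eq:id} by subtree gives the exact recurrence.

\begin{theorem}[\citealp{FKS19a}]\label{thm:rec}
For every $j\in\J$,
\[
  R^T_{\sub{j}}=\sum_{t=1}^T\lh^t_j(x^t_j)
  -\min_{z\in X_j}\Bigl\{\sum_{t=1}^T\lh^t_j(z)-\kids z_aR^T_{\sub{k}}\Bigr\}.
\]
\end{theorem}

\begin{proof}
The strategy $x^t$ in Lemma~\ref{lem:id} is arbitrary, so $V^t_r(x)=\ell^t(x)$
for all $x$. Hence the left side of \eqref{eq:id} equals $R^T_{\sub{r}}$. Each
subtree $\sub{j}$ is itself a process, with unchanged values and laminar losses.
Let $F_j(x)$ be the sum in \eqref{eq:id} for that process, with reaches measured
from $j$. Then $R^T_{\sub{j}}=\max_xF_j(x)$. Factoring the first action
probability out of each reach gives
\[
  F_j(x)=\rho_j(x_j)+\kids x_{j,a}F_k(x).
\]
Fix $x_j=z$. The functions $F_k$ have nonnegative coefficients and depend on
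disjoint blocks of the remaining variables, so they can be maximized separately.
Thus
\[
  R^T_{\sub{j}}=\max_{z\in X_j}\Bigl\{\rho_j(z)+\kids z_aR^T_{\sub{k}}\Bigr\},
\]
which is the claim once $\rho_j$ is written out.
\end{proof}

Bounding the terms of \eqref{eq:id} gives the regret bound, independently of
Theorem~\ref{thm:rec}.

\begin{theorem}[\citealp{FKS19a}]\label{thm:bound}
Whatever the signs of the laminar regrets,
\[
  R^T\le\max_{x\in X}\sum_{j\in\J}\pi_j(x)\,\hat R^T_j.
\]
\end{theorem}

\begin{proof}
In \eqref{eq:id}, $\pi_j(x)\ge0$ and $\rho_j(x_j)\le\hat R^T_j$.
\end{proof}

Since reaches lie in $[0,1]$ and $\J$ is finite, we obtain the following.

\begin{corollary}\label{cor:sum}
$R^T\le\sum_{j\in\J}\max\{\hat R^T_j,0\}$. In particular, if every laminar
regret is at most $o(T)$, then so is $R^T$.
\end{corollary}

\subsection{Comparison with earlier proofs}

The recursive proofs of Theorem~\ref{thm:bound} \citep{FKS19a,Liu23} share three
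steps. They identify the recursively defined root value with the separable loss.
They derive a recurrence that compares two strategies on a subtree. Finally,
they solve that recurrence to get a reach-weighted sum. Written in full, the
first and third steps are inductions over the tree. Equations
\eqref{eq:played} and \eqref{eq:comp} replace all three steps, and their only
manipulation is to reindex one finite sum.

The usual proof of the performance difference lemma performs the cancellation
along a random trajectory. It relies on two descriptions of a value: as an
expected total loss, and as the solution of a recurrence. Our proof needs no
trajectories and uses only the recurrence. The other description follows from
the same two equations at $x=x^t$.

The earlier proofs are already short, so the gain is one of economy rather than
a new technique. It lies in Theorem~\ref{thm:bound}, the statement on which the
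algorithms rely. In Theorem~\ref{thm:rec}, the separate optimization over child
subtrees is the same step as in the original proof.

\section{Application Domains}

\subsection{Extensive-form games}

In a game with perfect recall, fix the other players' strategies in round $t$.
The learner's expected loss is then separable with linear terms
$\ell^t_j(z)=\langle g^t_j,z\rangle$, where $g^t_j$ absorbs the probabilities
due to chance and to the other players. The coefficient of $z_a$ in
\eqref{eq:laminar} is the negative counterfactual value of action $a$. Thus
Corollary~\ref{cor:sum} specializes to the CFR bound of
\citet[Theorem~3]{Zinkevich07}. A dilated regularizer adds a convex term to each
$\ell^t_j$, and lower bounds on action probabilities shrink $X_j$. The
regularized and perturbed games of \citet{FKS19a} are therefore covered as well.

\subsection{Processes that are not trees}

The proof of Theorem~\ref{thm:bound} never orders the decision points, so it
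also tolerates merging paths and cycles. Suppose that, in place of
\eqref{eq:reach}, the reaches are nonnegative numbers satisfying
\[
  \pi_k(x)=\mathbf{1}[k=r]+\sum_{j\in\J}\pi_j(x)\,p_{jk}(x_j)
\]
for some functions $p_{jk}:X_j\to[0,1]$. Put
$\lh^t_j(z)=\ell^t_j(z)+\sum_kp_{jk}(z)V^t_k$, and suppose that the numbers
$V^t_j$ solve the equations $V^t_j=\lh^t_j(x^t_j)$. The common term in
\eqref{eq:played} and \eqref{eq:comp} becomes $\sum_k\pi_k(x)V^t_k-V^t_r$, and
the proofs of Lemma~\ref{lem:id} and Theorem~\ref{thm:bound} are otherwise
unchanged. For an MDP with transition kernel $P$ and discount $\gamma\in[0,1)$,
take $p_{jk}(z)=\gamma\sum_az_aP(k\mid j,a)$. With linear local losses, the
difference of the two equations is then the performance difference lemma of
\citet{Kakade02}.

\section{Conclusions and Future Research}

Under the comparator's reach weights, continuation values contribute the same
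amount to the laminar losses of the comparator and of the strategy played.
Cancelling this amount proves the laminar regret bound, and regrouping what
remains proves the subtree recurrence. When we sum over rounds, we use the fact
that the comparator's reaches do not depend on $t$. A natural next question is
how much of this economy survives for stronger notions of regret, in which the
comparator depends on the strategy played.

\end{document}
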